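\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\title{\textbf{Surfaces with Many Triple Points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
We construct surfaces of arbitrarily large degree $d$ in complex projective
$3$-space with $\frac{31}{486}d^3 - O(d^2)$ ordinary triple points and no other
singularities. The upper bound of Miyaoka and Wahl has leading term
$\frac{36}{486}d^3$. The surfaces are iterated preimages of a cubic cone,
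and their singular loci are determined by a $3$-adic argument.
\end{abstract}

\section{Introduction}

A classical problem in projective geometry asks how many singular points of
a given type can lie on a surface of degree $d$ in complex projective space $\PP^3$.
In this paper we study {\em ordinary triple points}. These are the points of
multiplicity three whose tangent cone is the cone over a smooth plane cubic.
We write $\mu_3(d)$ for the largest number of ordinary triple points on a
surface of degree $d$ that has no other singularities.

The function $\mu_3$ was investigated by Endrass, Persson and Stevens \cite{EPS}.
They showed that $\mu_3(6) = 10$, and they constructed a septic with $16$ triple points.
From Wahl's extension \cite{Wah} of Miyaoka's inequality \cite{Miy} they obtained
the bound
\begin{equation}
\label{eq:upper}
\mu_3(d) \,\,\leq\,\, \frac{2}{27}\, d\,(d-1)^2 \qquad \hbox{for $\,d \geq 7$.}
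\end{equation}
Stagnaro \cite{Sta} found a surface of degree $9$ with $39$ triple points.
A standard covering argument turns it into surfaces with $\frac{26}{486} d^3$
triple points, for all $d$ divisible by $9$. If further singularities are tolerated
then line arrangements give $\frac{27}{486} d^3 - O(d^2)$ triple points.
We recall both constructions in Section 2. They yield the best asymptotic lower
bounds that we know of. The following is our main result.

\begin{theorem} \label{thm:main}
Let $n \geq 1$ and $d = 3^{n+1}$. There is a surface $X_n \subset \PP^3$ of degree $d$,
defined over $\QQ(\sqrt{-3})$, whose singular locus consists of exactly
\begin{equation}
\label{eq:count}
\frac{31}{486}\, d^3 \,-\, \frac{2}{27}\, d^2 \,-\, \frac{1}{6}\, d
\end{equation}
ordinary triple points.
\end{theorem}

Together with (\ref{eq:upper}), this implies
$$ \frac{31}{486} \,\,\leq\,\, \limsup_{d \rightarrow \infty}\, \frac{\mu_3(d)}{d^3}
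\,\,\leq\,\, \frac{36}{486}. $$
The theorem thus removes half of the gap between Stagnaro's example and the upper
bound. It does not determine the $\limsup$, and that problem remains open.
The proof of Theorem \ref{thm:main} is self-contained.

Our method builds on several earlier ideas. The use of branched coverings
of $\PP^3$ to create singular points goes back to Segre \cite{Seg}.
Hirano \cite{Hir} iterated coverings of $\PP^2$ to obtain curves with many cusps.
Functions of one variable with few critical values underlie the surfaces with many double
points due to Chmutov \cite{Chm} and Labs \cite{Lab}. For us that role is played by
a Latt\`es map of degree three; see \cite{Mil} for this class of maps.
Our construction has no parameters, so Bertini's Theorem is not available for excluding
unwanted singularities. Instead, we describe the singular members of a pencil of plane
sections by explicit binary forms, and we find the multiple roots of these forms
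$3$-adically. This adapts Gleason's argument for the simplicity of periodic
parameters of quadratic polynomials; see \cite{DH, Eps}.

The paper has three more sections. In Section 2 we define the surfaces $X_n$, and we
reduce the study of their singularities to a question about binary forms.
Section 3 contains the $3$-adic estimates. In Section 4 we answer that question
and we prove Theorem \ref{thm:main}.

\section{A tower of surfaces}

We start with the two standard constructions that were mentioned above.

\begin{example}[Coverings] \label{ex:cover} \rm
Let $X \subset \PP^3$ be a surface of degree $e$ whose only singularities
are $N$ ordinary triple points. Choose coordinates so that the faces and edges of the
coordinate tetrahedron meet $X$ transversally in smooth points, and no vertex lies on $X$.
Let $X'$ be the preimage of $X$ under the map that raises each coordinate to the
$m$th power. This map is \'etale on each torus orbit. Hence $X'$ is smooth along the
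coordinate planes, and it has $m^3 N$ ordinary triple points in the dense torus.
We conclude that
\begin{equation}
\label{eq:cover}
\mu_3(me) \,\,\geq\,\, m^3 \mu_3(e).
\end{equation}
For Stagnaro's surface, the ratio $N/e^3$ equals $39/729 = 26/486$.
\hfill $\Diamond$
\end{example}

\begin{example}[Line arrangements] \rm
Let $d$ be divisible by $3$, and fix a subgroup of order $d$ in a smooth plane cubic
whose origin is a flex. The dual arrangement of $d$ lines has $d^2/6 - O(d)$ triple
points and $O(d)$ nodes. Let $L$ be its equation, and let $G$ be a general
form of degree $d/3$ in four variables. The surface $L = G^3$ has $d^3/18 - O(d^2)$
ordinary triple points. It also has singularities of type $A_2$, which lie over the nodes.
\hfill $\Diamond$
\end{example}

We shall use coverings whose branch planes are in special position.
Let $\omega$ be a primitive cube root of unity. For $b \in \CC^*$, consider the map
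$$ \Phi_b(f,g,y,z) \,\,=\,\, \bigl(\, F,\,\, F - f^3,\,\, F + b(y^3-f^3),\,\, F + b(z^3-f^3) \,\bigr), $$
where $F = (f^3 + \omega^2 g^3)/(1-\omega)$.
These four cubics have no common zero, so $\Phi_b$ is an endomorphism of $\PP^3$. We set
$$ b_1 \,=\, 1 \qquad \hbox{and} \qquad b_j \,=\, -\omega^2 \,=\, 1+\omega \quad \hbox{for $j \geq 2$}. $$
Fix $n \geq 1$ and $d = 3^{n+1}$. We denote the coordinates on $\PP^3$ by $f_n,g_n,y_n,z_n$,
and we define forms $f_j,g_j,y_j,z_j$ of degree $3^{n-j}$ by the descending recursion
$$ (f_{j-1},g_{j-1},y_{j-1},z_{j-1}) \,\,=\,\, \Phi_{b_j}(f_j,g_j,y_j,z_j)
\qquad \hbox{for $j = n,\ldots,1$}. $$
The surface $X_n$ is the zero set of the following form of degree $d$:
$$ H \,\,=\,\, y_0^3 + z_0^3 - f_0^3. $$
Note that $f_j$ and $g_j$ involve only $f_n$ and $g_n$. We view them as binary forms on the
line $\PP^1$ with coordinates $(f_n:g_n)$. They have no common root.

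The maps $\Phi_{b_j}$ are designed to satisfy two factorization identities. First, we have
$$ g_{j-1} - f_{j-1} = -f_j^3, \quad g_{j-1} - \omega f_{j-1} = \omega^2 g_j^3, \quad
g_{j-1} - \omega^2 f_{j-1} = \omega (f_j^3 - g_j^3). $$
The product of these three equations gives
\begin{equation}
\label{eq:lattes}
f_{j-1}^3 - g_{j-1}^3 \,\,=\,\, (f_j g_j)^3 \, (f_j^3 - g_j^3).
\end{equation}
For the second identity we introduce the ternary cubics
$$ A = y^3 + \omega^2 g^3, \quad\, B_1 = y^3 + \omega f^3 - \omega g^3, \quad\,
B_j = y^3 + \omega^2 f^3 - g^3 \,\,\,\, (j \geq 2). $$
Consider the differences $y_{j-1} - \omega^a f_{j-1}$ for $a = 0,1,2$, as cubics
in $(f_j,g_j,y_j)$. For $j=1$ they are $y_1^3 - f_1^3$, $A$ and $B_1$.
For $j \geq 2$ they are $b_j(y_j^3 - f_j^3)$, $b_j B_j$ and $b_j A$. Therefore,
\begin{equation}
\label{eq:flex}
y_{j-1}^3 - f_{j-1}^3 \,\,=\,\, \pm\, (y_j^3 - f_j^3) \cdot A(f_j,g_j,y_j) \cdot B_j(f_j,g_j,y_j).
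\end{equation}

\begin{example}[Degree nine] \label{ex:nine} \rm
Let $n=1$, drop the index $1$, and set $G = F - f^3$. The equation of $X_1$ is
$$ (y^3+G)^3 + (z^3+G)^3 \,\,=\,\, F^3. $$
There are $27$ triple points at $F = y^3+G = z^3+G = 0$. They lie over the vertex of
the cubic cone. By (\ref{eq:lattes}), the same equation can be written as
$$ y^3\,(y^6 + 3y^3G + 3G^2) \,+\, (z^3+G)^3 \,\,=\,\, (fg)^3 (f^3-g^3). $$
This reveals six triple points at $y = z^3+G = fg = 0$. Exchanging $y$ and $z$ gives
six more. The total of $39$ matches \cite{Sta}, and we claim no novelty for $n=1$.
\hfill $\Diamond$
\end{example}

To find all singularities of $X_n$, we slice it by the planes that contain the line
$f_n=g_n=0$. These planes are indexed by the points $p \in \PP^1$. On each of them,
$H$ is a polynomial in $y_n$ plus a polynomial in $z_n$, and we can list its critical values.

For $0 \leq j \leq i \leq n$, let $Y_{ij}$ be the binary form that results from $y_j$ when the
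recursion is started at $y_i = 0$. Explicitly,
\begin{equation}
\label{eq:Y}
Y_{ii} \,=\, 0 \qquad \hbox{and} \qquad Y_{i,j-1} \,=\, f_{j-1} + b_j\, (Y_{ij}^3 - f_j^3).
\end{equation}
The {\em critical forms} of $X_n$ are the binary forms
$$ h_{il} \,\,=\,\, Y_{i0}^3 + Y_{l0}^3 - f_0^3 \qquad \hbox{for $\,0 \leq i,l \leq n$}. $$
The recursion expresses $y_0^3$ as a polynomial in $y_i^3$ whose coefficients are binary forms.
Its constant term is $Y_{i0}^3$. The same holds for $z_0^3$ and $z_l^3$. Hence we can write
\begin{equation}
\label{eq:normal}
H \,\,=\,\, h_{il} \,+\, U_i\, y_i^3 \,+\, V_l \, z_l^3 .
\end{equation}
By the chain rule, $U_i$ agrees on $\{y_i = 0\}$ with a nonzero constant times
$\prod_{j<i} y_j^2$. Likewise, $V_l$ agrees on $\{z_l = 0\}$ with a nonzero constant times
$\prod_{j<l} z_j^2$.

\begin{proposition} \label{prop:reduce}
The surface $X_n$ has no singular point on the line $f_n=g_n=0$. Let $P \in \PP^3$ be a point off
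that line, and let $p$ be its image in $\PP^1$.
\begin{itemize}
\item[(a)] If $P$ is a singular point of $X_n$ then $y_i(P) = z_l(P) = 0$ for some $i$ and $l$.
\item[(b)] Suppose that $y_i(P) = z_l(P) = 0$. Then $P$ is a singular point of $X_n$
if and only if $p$ is a multiple root of $h_{il}$.
\end{itemize}
\end{proposition}

\begin{proof}
The restriction of $H$ to the line is a nonzero multiple of $y_n^d + z_n^d$, and this
has simple roots. Part (a) holds because $\partial H/\partial y_n$ and $\partial H/\partial z_n$
are nonzero constant multiples of $\prod_{j=0}^n y_j^2$ and $\prod_{j=0}^n z_j^2$.
In the situation of (b), equation (\ref{eq:normal}) shows that $H$ and $h_{il}$ have the same
value and the same first derivatives at $P$.
\end{proof}

\section{Estimates at the prime three}

We fix an embedding of the abstract field $\CC$ into an algebraic closure of $\QQ_3$.
This gives a valuation $v : \CC \rightarrow \RR \cup \{\infty\}$, which we scale so that
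$$ v(1-\omega) \,=\, 1 \qquad \hbox{and} \qquad v(3) \,=\, 2. $$
Let $\OO$ be the valuation ring. The notation $a \equiv a'$ means that $a$ and $a'$ lie in $\OO$
and have the same image in the residue field. That field has characteristic three, so
cubing is additive and injective on it. We have $\omega \equiv 1$, $\,b_1 \equiv 1$, and
$b_j \equiv -1$ for $j \geq 2$.

Consider the following rational functions on $\PP^1$:
$$ \sigma_j \,=\, \frac{f_j}{f_j - g_j} \qquad \hbox{and} \qquad
\alpha_{ij} \,=\, \frac{f_j - Y_{ij}}{f_j - g_j}. $$
They are chosen so that
\begin{equation}
\label{eq:chart}
(f_j,\, g_j,\, Y_{ij}) \,\,=\,\, (f_j - g_j) \cdot (\sigma_j,\,\, \sigma_j - 1,\,\, \sigma_j - \alpha_{ij}).
\end{equation}
Fix a point $p \in \PP^1$. In all congruences and valuations below, functions and their
derivatives are evaluated at $p$. We call an index $j \in \{0,\ldots,n\}$
{\em integral} if $\sigma_j(p)$ is finite and lies in $\OO$. If $j$ is not integral then
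$f_j(p) \neq 0$ and $1/\sigma_j \equiv 0$, and hence $g_j/f_j \equiv 1$.

\begin{lemma} \label{lem:sigma}
Let $1 \leq j \leq n$. If $j-1$ is integral then $\sigma_j \equiv -1$ and
$v(d\sigma_{j-1}/d\sigma_j) = 1$.
\end{lemma}

\begin{proof}
Set $t = g_j/f_j = 1 - 1/\sigma_j$. Since $f_{j-1} - g_{j-1} = f_j^3$, we have
$$ \sigma_{j-1} \,=\, \frac{f_{j-1}}{f_j^3} \,=\, \frac{1 + \omega^2 t^3}{1-\omega}
\qquad \hbox{and} \qquad
\frac{d\sigma_{j-1}}{d\sigma_j} \,=\, \frac{3\,\omega^2\, t^2}{(1-\omega)\,\sigma_j^2}. $$
The hypothesis implies $1 + \omega^2 t^3 \equiv 0$. Hence $t \equiv -1$ and
$\sigma_j = 1/(1-t) \equiv -1$. The derivative therefore has valuation $2-1 = 1$.
\end{proof}

Suppose that some index is integral. We call the smallest such index $k$ the {\em level} of $p$.
Lemma \ref{lem:sigma} shows that $\sigma_j \equiv -1$ for all $j > k$, so the integral indices
are $k,k+1,\ldots,n$. Since $\sigma_n$ is an affine coordinate on $\PP^1$, the lemma also shows
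that $\sigma_j$ is a local coordinate at $p$ for every integral $j$.

\begin{corollary} \label{cor:level}
If $j$ is integral and $\sigma_j \not\equiv -1$ then $p$ has level $j$.
In particular, each root of $f_j g_j$ has level $j$, and the binary form
$\prod_{j=0}^n f_j g_j$ has simple roots.
\end{corollary}

\begin{proof}
The first statement was just observed. The roots of $f_j$ and $g_j$ are the points where
$\sigma_j = 0$ and $\sigma_j = 1$. They are simple because $\sigma_j$ is a local coordinate there.
Roots for different $j$ have different levels.
\end{proof}

The next lemma is the key step. It says that $\alpha_{ij}$ behaves to first order like a constant.

\begin{lemma} \label{lem:alpha}
Let $0 \leq j < i \leq n$.
\begin{itemize}
\item[(a)] If $j$ is not integral then $Y_{ij}/f_j \equiv 1$.
\item[(b)] If $j$ is integral then $\alpha_{ij} \equiv b_{j+1}$ and $\,d\alpha_{ij}/d\sigma_j \equiv 0$.
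\end{itemize}
\end{lemma}

\begin{proof}
Fix $i$, and abbreviate $\eta_j = Y_{ij}/f_j = 1 - \alpha_{ij}/\sigma_j$. The recursion (\ref{eq:Y})
says that
\begin{equation}
\label{eq:alpha}
\alpha_{i,j-1} \,\,=\,\, b_j\,(1 - \eta_j^3).
\end{equation}
We use descending induction on $j$. For $j = i-1$, the function $\alpha_{ij}$ is the constant $b_i$,
and $\eta_j = 1 - b_i/\sigma_j$. Both claims follow. Now assume that the lemma holds for some $j$
with $1 \leq j < i$. We shall prove it for $j-1$.

Suppose that $j-1$ is integral. Then $\sigma_j \equiv -1$ by Lemma \ref{lem:sigma}, and
$\alpha_{ij} \equiv b_{j+1} \equiv -1$ by induction. Hence $\eta_j \equiv 0$ and
$d\eta_j/d\sigma_j \in \OO$. From (\ref{eq:alpha}) we get $\alpha_{i,j-1} \equiv b_j$ and
$$ v\Bigl( \frac{d\alpha_{i,j-1}}{d\sigma_j} \Bigr) \,\,=\,\,
v\Bigl( 3\, b_j\, \eta_j^2 \, \frac{d\eta_j}{d\sigma_j} \Bigr) \,\,\geq\,\, 2. $$
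Dividing by $d\sigma_{j-1}/d\sigma_j$, which has valuation $1$, we obtain (b).

Suppose that $j-1$ is not integral. Scale the homogeneous coordinates of $p$ so that
$\min\{v(f_j),v(g_j)\} = 0$. Then $Y_{ij} \in \OO$. Indeed, this follows from (a) if $j$ is not
integral, and from $Y_{ij} = f_j - \alpha_{ij}(f_j-g_j)$ and (b) if $j$ is integral.
We claim that $v(f_{j-1}) < 0$. Otherwise $f_j^3 + \omega^2 g_j^3 \equiv 0$, so $f_j \equiv -g_j$
is a unit, and $\sigma_{j-1} = f_{j-1}/f_j^3$ lies in $\OO$, a contradiction.
Dividing (\ref{eq:Y}) by $f_{j-1}$ now gives $Y_{i,j-1}/f_{j-1} \equiv 1$, which is (a).
\end{proof}

\section{The singular points}

In this section we determine the multiple roots of all critical forms. There are two cases,
according to whether or not both indices are positive.

\begin{proposition} \label{prop:simple}
If $i,l \geq 1$ then every root of $h_{il}$ is simple.
\end{proposition}

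\begin{proof}
Let $p$ be a root. If the index $0$ were not integral then Lemma~\ref{lem:alpha}~(a) would give
$h_{il}/f_0^3 \equiv 1 + 1 - 1 \not\equiv 0$. So $0$ is integral, and $\sigma = \sigma_0$ is a local
coordinate at $p$. Set $\alpha = \alpha_{i0}$ and $\beta = \alpha_{l0}$. By (\ref{eq:chart}), we have
$$ \frac{h_{il}}{(f_0-g_0)^3} \,\,=\,\, (\sigma - \alpha)^3 + (\sigma - \beta)^3 - \sigma^3. $$
Lemma \ref{lem:alpha} (b) states that $\alpha \equiv \beta \equiv 1$, and that the derivatives with
respect to $\sigma$ satisfy $\alpha' \equiv \beta' \equiv 0$. Since the right hand side vanishes at $p$,
we find $2(\sigma-1) \equiv \sigma$, and thus $\sigma \equiv 2$. One third of its derivative equals
$$ (\sigma-\alpha)^2 (1-\alpha') + (\sigma-\beta)^2(1-\beta') - \sigma^2
\,\,\equiv\,\, 1 + 1 - 4 \,\,\equiv\,\, 1. $$
This complex number is nonzero, so the root is simple.
\end{proof}

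\begin{proposition} \label{prop:triple}
Every multiple root of $h_{i0}$ has multiplicity three. These multiple roots are precisely the roots of
$$ f_0 \quad \hbox{if $\,i=0$}, \qquad\,\, \prod_{k=1}^n f_k g_k \quad \hbox{if $\,i=1$}, \qquad\,\,
f_i g_i \quad \hbox{if $\,i \geq 2$}. $$
\end{proposition}

\begin{proof}
The case $i=0$ follows from Corollary \ref{cor:level} because $h_{00} = -f_0^3$.
Let $i \geq 1$. By applying (\ref{eq:flex}) repeatedly, and using $Y_{ii} = 0$, we see that
$h_{i0}$ is a nonzero constant times $Q \cdot R$, where
$$ Q \,=\, (f_i g_i)^3\, B_i(f_i,g_i,0) \quad \hbox{and} \quad
R \,=\, \prod_{j=1}^{i-1} A(f_j,g_j,Y_{ij})\, B_j(f_j,g_j,Y_{ij}). $$
We first show that $R$ has simple roots, and that none of them is a root of~$Q$.
Over the residue field, $A$ reduces to $(y+g)^3$ and each $B_j$ reduces to $(y+f-g)^3$.

Fix $p \in \PP^1$ and $1 \leq j < i$. If $j$ is not integral then
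$g_j/f_j \equiv Y_{ij}/f_j \equiv 1$, so neither of the two factors with index $j$ vanishes at $p$.
Suppose that $j$ is integral, and write $\sigma = \sigma_j$ and $\alpha = \alpha_{ij}$.
Lemma \ref{lem:alpha} gives $\alpha \equiv -1$ and $\alpha' \equiv 0$.
After division by $(f_j-g_j)^3$, the two factors become
$$ \tilde A \,=\, A(\sigma,\, \sigma-1,\, \sigma-\alpha) \qquad \hbox{and} \qquad
\tilde B \,=\, B_j(\sigma,\, \sigma-1,\, \sigma-\alpha). $$
Their values and their derivatives with respect to $\sigma$ satisfy
$$ \begin{array}{lll}
\tilde A \,\equiv\, (2\sigma)^3, & \quad & \tilde A'/3 \,\equiv\, (\sigma+1)^2 + (\sigma-1)^2, \\[3pt]
\tilde B \,\equiv\, (\sigma+2)^3, & & \tilde B'/3 \,\equiv\, (\sigma+1)^2 + \sigma^2 - (\sigma-1)^2.
\end{array} $$
If $\tilde A$ vanishes at $p$ then $\sigma \equiv 0$ and $\tilde A'/3 \equiv 2$.
If $\tilde B$ vanishes at $p$ then $\sigma \equiv 1$ and $\tilde B'/3 \equiv 2$.
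So at most one of them vanishes, and it does so to first order. In either case $p$ has level $j$,
by Corollary \ref{cor:level}. Hence factors with different indices $j$ have no common root,
and $R$ has simple roots. A root of $R$ has level less than $i$, so it satisfies $\sigma_i \equiv -1$.
At such a point we have $f_i g_i \neq 0$ and $B_i(\sigma_i,\sigma_i-1,0) \equiv 1$, and therefore $Q \neq 0$.

It remains to examine $Q$. For $i=1$, identity (\ref{eq:lattes}) gives
$$ Q \,\,=\,\, \omega\, (f_1g_1)^3 (f_1^3 - g_1^3) \,\,=\,\,
\omega\, (f_n^3 - g_n^3) \prod_{k=1}^n (f_k g_k)^3 . $$
The three roots of $f_n^3 - g_n^3$ are simple. At each of them $g_n/f_n \equiv 1$, so no index
is integral, and no $f_kg_k$ vanishes. The claim now follows from Corollary~\ref{cor:level}.

For $i \geq 2$ we have $Q = (f_ig_i)^3 (\omega^2 f_i^3 - g_i^3)$. The two factors have no common root,
and we must show that the second one has simple roots. At a multiple root, the map
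$(f_i:g_i): \PP^1 \rightarrow \PP^1$ would be ramified. That map is the composition of the maps
$(f_k:g_k) \mapsto (f_{k-1}:g_{k-1})$ for $k > i$, and these are ramified only where $f_k g_k = 0$.
By (\ref{eq:lattes}), this would force $f_i^3 = g_i^3$, which is incompatible with $\omega^2 f_i^3 = g_i^3$.
\end{proof}

We are now ready to prove the result stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be a singular point of $X_n$, and let $p$ be its image in $\PP^1$. We set
$$ I \,=\, \{\, i : y_i(P) = 0 \,\} \qquad \hbox{and} \qquad L \,=\, \{\, l : z_l(P) = 0\, \}. $$
By Proposition \ref{prop:reduce}, both sets are nonempty, and $p$ is a multiple root of $h_{il}$
for all $i \in I$ and $l \in L$. Proposition \ref{prop:simple} implies that $I = \{0\}$ or $L = \{0\}$.
By symmetry, we may assume $L = \{0\}$.

We claim that $I$ has only one element. By Proposition \ref{prop:triple} and
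Corollary~\ref{cor:level}, the point $p$ is a root of $f_kg_k$, where $k$ is its level. The same
results show that $I = \{0\}$ if $k=0$, and $I \subseteq \{1,k\}$ if $k \geq 1$.
Suppose that $k \geq 2$ and $k \in I$. Then $y_1(P) = Y_{k1}(p)$. This is nonzero by
Lemma~\ref{lem:alpha}~(a), because the index $1$ is not integral. So $1 \notin I$, and the claim holds.

Write $I = \{i\}$. We work in an affine chart where $f_n = 1$ or $g_n = 1$, and we let $s$ be a local
coordinate on $\PP^1$ that vanishes at $p$. The derivatives $\partial y_i/\partial y_n$ and
$\partial z_0/\partial z_n$ are nonzero constant multiples of $\prod_{j>i} y_j^2$ and $\prod_{j>0} z_j^2$.
They do not vanish at $P$, so $(s,y_i,z_0)$ are local coordinates at $P$. Also, $U_i(P) \neq 0$ and $V_0 = 1$.
By (\ref{eq:normal}) and Proposition \ref{prop:triple}, the local equation of $X_n$ is
$$ H \,\,=\,\, {\rm unit} \cdot s^3 \,+\, {\rm unit} \cdot y_i^3 \,+\, z_0^3 . $$
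Hence $P$ is an ordinary triple point.

We now count the singular points. Fix $i$ and a multiple root $p$ of $h_{i0}$.
Over $p$, the equation $y_i = 0$ has degree $3^{n-i}$ in $y_n$, and the equation $z_0=0$ has degree $3^n$ in $z_n$.
Every common solution is a singular point, by Proposition~\ref{prop:reduce}~(b). Its sets $I$ and $L$ are
singletons, so they are $\{i\}$ and $\{0\}$, and the two derivatives above are nonzero.
Thus there are exactly $3^{n-i} \cdot 3^n$ solutions, and no point is counted for two different pairs of indices.

Each of $f_k$ and $g_k$ has $3^{n-k}$ distinct roots. The pair $(i,l) = (0,0)$ therefore contributes $27^n$ points.
The pairs $(i,0)$ and $(0,i)$ for $i \geq 1$ contribute equally. By Proposition \ref{prop:triple},
the total number of singular points is
$$ 27^n \,+\, 4 \cdot 3^n \biggl(\, 3^{n-1} \sum_{k=1}^n 3^{n-k} \,+\, \sum_{i=2}^n 9^{n-i} \biggr). $$
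The two sums are $(3^n-1)/2$ and $(9^{n-1}-1)/8$. Substituting $3^n = d/3$, we obtain
$$ \frac{d^3}{27} \,+\, \Bigl( \frac{2d^3}{81} - \frac{2d^2}{27} \Bigr) \,+\,
\Bigl( \frac{d^3}{486} - \frac{d}{6} \Bigr), $$
and this equals (\ref{eq:count}).
\end{proof}

The inequality (\ref{eq:cover}) extends our bound to other degrees.

\begin{corollary}
Let $e \geq 9$ be a power of $3$. For every multiple $d$ of $e$, we have
$$ \mu_3(d) \,\,\geq\,\, \Bigl(\, \frac{31}{486} - \frac{2}{27e} - \frac{1}{6e^2} \Bigr)\, d^3 . $$
\end{corollary}

\begin{example} \rm
Here are the numbers of triple points in the first three degrees:
$$ \begin{array}{lrrr}
\hbox{degree $d$} & \quad 9 & \quad 27 & \quad 81 \\[2pt]
\hbox{coverings of Stagnaro's surface} & 39 & 1053 & 28431 \\
\hbox{the surface $X_n$} & 39 & 1197 & 33399 \\
\hbox{upper bound (\ref{eq:upper})} & 42 & 1352 & 38400
\end{array} $$
Already $X_2$ has the ratio $1197/27^3 > 0.06$, which exceeds $1/18$.
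\hfill $\Diamond$
\end{example}

\begin{remark} \rm
The choice of the constants $b_j$ has a geometric explanation. The branch planes of $\Phi_b$
are $g = f$, $\,g = \omega f$, $\,y = f - b(f-g)$ and $z = f - b(f-g)$.
The cubic cone has triple contact with each of the planes $y = \omega^a f$, and
(\ref{eq:flex}) shows that this contact persists up the tower. New triple points appear over those
edges of the branch tetrahedron that lie in such a plane. The edge cut out by the first and
third branch plane always lies in $y = f$. The edge cut out by the second and third lies in
$y = \omega f$ for $b = 1$, and in $y = \omega^2 f$ for $b = -\omega^2$.
We use $b=1$ in the first step, where it yields the longer list of roots for $i=1$ in
Proposition~\ref{prop:triple}. It cannot be used again in the second step, because the branch
plane $y=g$ passes through triple points of the surface in Example \ref{ex:nine}.
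\end{remark}

We have no reason to believe that the constant $31/486$ is optimal. It would be interesting
to know whether the constant $2/27$ in (\ref{eq:upper}) can be approached, and whether
comparable lower bounds hold in degrees that are prime to three.

\begin{small}
\begin{thebibliography}{11}

\bibitem{Chm} S.~V.~Chmutov: {\em Examples of projective surfaces with many singularities},
J.~Algebraic Geom. {\bf 1} (1992) 191--196.

\bibitem{DH} A.~Douady and J.~H.~Hubbard: {\em \'Etude dynamique des polyn\^omes complexes},
Publications Math\'ematiques d'Orsay, 1984--1985.

\bibitem{EPS} S.~Endrass, U.~Persson and J.~Stevens: {\em Surfaces with triple points},
J.~Algebraic Geom. {\bf 12} (2003) 367--404.

\bibitem{Eps} A.~Epstein: {\em Integrality and rigidity for postcritically finite polynomials},
Bull.~London Math.~Soc. {\bf 44} (2012) 39--46.

\bibitem{Hir} A.~Hirano: {\em Construction of plane curves with cusps},
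Saitama Math.~J. {\bf 10} (1992) 21--24.

\bibitem{Lab} O.~Labs: {\em Dessins d'enfants and hypersurfaces with many $A_j$-singularities},
J.~London Math.~Soc. {\bf 74} (2006) 607--622.

\bibitem{Mil} J.~Milnor: {\em On Latt\`es maps}, in: Dynamics on the Riemann Sphere,
European Mathematical Society, 2006, 9--43.

\bibitem{Miy} Y.~Miyaoka: {\em The maximal number of quotient singularities on surfaces with
given numerical invariants}, Math.~Ann. {\bf 268} (1984) 159--171.

\bibitem{Seg} B.~Segre: {\em Sul massimo numero di nodi delle superficie algebriche},
Atti Accad.~Ligure Sci.~Lett. (1952).

\bibitem{Sta} E.~Stagnaro: {\em A degree $9$ surface with $39$ triple points},
Ann.~Univ.~Ferrara Sez.~VII {\bf 50} (2004).

\bibitem{Wah} J.~Wahl: {\em Miyaoka--Yau inequality for normal surfaces and local analogues},
Contemp.~Math. {\bf 162} (1994) 381--402.

\end{thebibliography}
\end{small}

\end{document}
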